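\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}

\title[Complete sets of commuting observables]{Complete sets of commuting observables for relativistic spin chains and $SU(n)$ Chern--Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

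\begin{document}

\begin{abstract}
We complete the Wilson loops of a pants decomposition to a family of commuting normal operators on the state space of $SU(n)$ Chern--Simons theory. The new operators are explicit sums of theta graphs. We prove that the joint spectrum is simple for every rank, level, surface and coloring of the boundary. This gives a distinguished orthogonal basis in every space of $SU(n)$ conformal blocks. It also removes all degeneracies of the relativistic periodic spin Calogero--Moser chain at a root of unity.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1}
The spin Calogero--Moser chains of \cite{R} are superintegrable, but in general their Hamiltonians are too few for Liouville integrability. Every spin contributes a reduced product of three coadjoint orbits, on which all Hamiltonians are constant. After quantization these factors become spaces of invariants in triple tensor products, and they account for the degeneracy of the spectrum \cite[\S1.5]{R}.

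These chains are linearized versions of systems on moduli spaces of flat connections \cite{AR}, and \cite{R} presents them as a step in the study of such systems. On a moduli space the Hamiltonians are Wilson loops along disjoint simple curves, and the degeneracy comes from pairs of pants. Classical superintegrability has been studied further in \cite{FF}\cite{CJRX}.

For a compact group, the quantization of the moduli space is the state space of Chern--Simons theory \cite{RT}. For $SU(2)$ the loops of a pants decomposition form a complete system, both classically \cite{Go}\cite{JW} and after quantization, where their eigenvectors form the standard basis \cite{BHMV}. For $SU(n)$ with $n\geq 3$ the space attached to a pair of pants can have arbitrarily large dimension, and the loops act on it by scalars. In this paper we find commuting observables which split this space into lines.

\subsection*{2}
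Fix $n\geq 2$ and a level $k\geq 1$, and set
\[
\ell=n+k,\qquad q=e^{\pi\sqrt{-1}/\ell},\qquad \ep=q^{-2}.
\]
Let $\Lambda^i$, $0\le i\le n$, be the exterior powers of the vector representation in the fusion category of $SU(n)$ at level $k$. The product $\Lambda^i\otimes(\Lambda^j)^*$ is the multiplicity free sum of the objects $\pi^h_{ij}$ with highest weights
\[
\omega_{(h+i-j)/2}+\omega_{n-(h-i+j)/2},\qquad |i-j|\leq h\leq \min(i+j,\,2n-i-j),\quad h\equiv i+j \bmod 2 .
\]
Here $\omega_0=\omega_n=0$, and for $k=1$ the weights of level two are omitted.

Draw a pair of pants as a plane with two holes. Surround the first hole by a circle colored by $\Lambda^i$ and the second by a circle colored by $\Lambda^j$, both counterclockwise. Between the holes the two circles run side by side in opposite directions. There we can insert any $x\in\End(\Lambda^i\otimes(\Lambda^j)^*)$, and we call the resulting graph $\Theta_{ij}(x)$. When $x$ is the projector to $\pi_{ij}^h$ we obtain a theta graph $\Theta^h_{ij}$; if this summand is absent we put $\Theta^h_{ij}=0$. Our Hamiltonians are
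\begin{equation}\label{ham}
H_{m,h}(\xi)=\sum_{i+j=m}\xi^{\,i}\,\Theta^h_{ij},\qquad \xi\in\CC^\times .
\end{equation}
They act on the state space $N=\Hom(\one,V_\lambda\otimes V_\kappa\otimes V_\mu)$ of the pair of pants. Their definition does not involve the boundary colors $\lambda,\kappa,\mu$.

\begin{theorem}\label{main}
Assume that $\xi^{n\ell}\neq 1$. For all $\lambda,\kappa,\mu$ the operators $H_{m,h}(\xi)$ commute, and the algebra which they generate has a cyclic vector in $N$. If in addition $|\xi|=1$, these operators are normal and their joint spectrum on $N$ is simple.
\end{theorem}

\begin{theorem}\label{surf}
Let $\Sigma$ be a compact oriented surface with colored boundary and with a pants decomposition. In every pair of pants choose the first and the second hole, and a number $\xi$ with $|\xi|=1$, $\xi^{n\ell}\ne1$. Then the operators \eqref{ham} and the Wilson loops $\Lambda^1,\dots,\Lambda^{n-1}$ along the cutting curves are commuting normal operators with simple joint spectrum on the state space of $\Sigma$.
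\end{theorem}

Thus these choices determine an orthonormal basis of the state space, up to phases.

\subsection*{3}
We will see that the operators \eqref{ham} come from transfer matrices of XXZ type. Alekseev \cite{Al} introduced transfer matrices on moduli spaces, built from the shifted monodromies $M_i+z$, and proved their commutativity. Among the open problems he listed were completeness for arbitrary spectral shifts and the case of roots of unity. Completing the loops by networks inside pairs of pants is discussed in \cite{CGT}. The fusion procedure is due to \cite{KRS}, and its truncation at roots of unity goes back to \cite{BR}. We include the short proofs which we need.

Simplicity of spectrum is known for Gaudin models, by the work of Mukhin, Tarasov and Varchenko \cite{MTV}, Feigin, Frenkel and Rybnikov \cite{FFR}, and Rybnikov \cite{Ry}. For the Yangian see \cite{MTV2}. These results concern ordinary tensor products and do not apply to the fusion category at a fixed level.

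From \cite{MTV}\cite{MTV2} we borrow the general strategy: let the sites of the chain move, pass to a symmetrized module over polynomials in their positions, and describe eigenvalues by polynomial solutions of a scalar equation. The key step there is a comparison of graded characters with the ring of functions on a Schubert cell. At a root of unity the polynomial solutions form a module over $\CC[z^\ell]$, so an eigenvalue is a vector bundle on $\PP^1$ and a different argument is needed. We prove that the spectrum of a suitable deformed chain is smooth, and that the symmetrized module is reflexive of rank one. It is therefore a line bundle, which gives the cyclic vector.

\subsection*{4}
Section \ref{cat} collects the facts about the fusion category which we use. In section \ref{tm} we define transfer matrices and identify the algebra which they generate with that of \eqref{ham}. The deformed chain and the geometry of its spectrum are the subject of section \ref{def}. Both theorems are proved in section \ref{compl}. Section \ref{concl} contains examples and open problems.

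For $k=1$ we have $\dim N\leq 1$ and Theorem \ref{main} is trivial, so in its proof we assume $k\geq2$.

\section{The fusion category}\label{cat}

\subsection{Conventions}\label{conv}
It is convenient to work with the quotient $\cC$ of the category of tilting modules of $U_q(\mathfrak{gl}_n)$ by negligible morphisms. It is a semisimple unitary ribbon category. We denote its braiding by $c$ and the vector representation by $V$. We use the following standard facts \cite{BK}\cite{We}.

(a) The simple objects $V_\lambda$ correspond to integer sequences $\lambda_1\geq\dots\geq\lambda_n$ with $\lambda_1-\lambda_n\leq k$. The product $V_\lambda\otimes V$ is the multiplicity free sum of the objects obtained by increasing one $\lambda_i$ by $1$.

(b) The braiding $\sigma=c_{V,V}$ satisfies $(\sigma-q)(\sigma+q^{-1})=0$. For $b<\ell$ the Hecke algebra on $b$ strands is semisimple. Its antisymmetrizer and symmetrizer define $\Lambda^b$ and $S^b$. We have $\Lambda^b=0$ for $n<b<\ell$ and $S^b=0$ for $k<b<\ell$. The object $\Lambda^n$ is invertible and $\dim\Lambda^a=\qb{n}{a}$, the symmetric $q$-binomial coefficient.

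(c) Put $\hat\lambda_i=\lambda_i+n-i$. A loop colored by $\Lambda^a$ around $V_\lambda$, that is, the partial trace of $c_{V_\lambda,\Lambda^a}c_{\Lambda^a,V_\lambda}$, is the scalar
\begin{equation}\label{hopf}
q^{a(1-n)}e_a(\ep^{-\hat\lambda_1},\dots,\ep^{-\hat\lambda_n}),
\end{equation}
where $e_a$ is the elementary symmetric function. These scalars determine the set of residues of the $\hat\lambda_i$ modulo $\ell$. Together with $|\lambda|=\sum\lambda_i$ they determine $\lambda$.

(d) The $SU(n)$ category is obtained by forgetting powers of $\Lambda^n$ and multiplying $c_{V_\lambda,V_\mu}$ by $q^{-|\lambda||\mu|/n}$. Every nonzero space $N$ comes from $\cC$, with $|\lambda|+|\kappa|+|\mu|=0$.

We also need quantum skew Howe duality \cite{CKM}. Normalize the splitting and merging vertices between $\Lambda^{a}$ and $\Lambda^i\otimes\Lambda^{a-i}$ so that a bigon equals $\qb ai$.

(e) Rungs of thickness $r$ between two strands define the divided powers $E^{(r)},F^{(r)}$ of an action of $U_q(\mathfrak{sl}_2)$ on $\bigoplus\Lambda^\alpha\otimes\Lambda^\beta$, in which $\Lambda^\alpha\otimes\Lambda^\beta$ has weight $\beta-\alpha$. A summand with $SU(n)$ highest weight $\omega_a+\omega_b$, $a+b=\alpha+\beta$, belongs to an $\mathfrak{sl}_2$-module of highest weight $|a-b|$. Reversing edges by means of $(\Lambda^b)^*\simeq\Lambda^{n-b}$ preserves the normalization of vertices up to sign.

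These relations are defined over $\mathbb Z[q^{\pm1}]$. All $\mathfrak{sl}_2$-weights which occur are at most $n<\ell$, so the description specializes to our $q$.

\subsection{Graphs on a pair of pants}
Represent $v\in N$ by a vertex with three legs. A small sphere around the vertex, with the legs removed, is a pair of pants. A colored ribbon graph on it defines an operator on $N$. The first and second holes will be the legs $\lambda$ and $\mu$.

\begin{lemma}\label{adj}
For $|\xi|=1$ we have $H_{m,h}(\xi)^*=\xi^{-n}H_{2n-m,h}(\xi)$ in the $SU(n)$ category.
\end{lemma}

\begin{proof}
In a unitary category the adjoint of a graph operator is obtained by reflecting the graph in the surface, reversing its edges and conjugating its coupons \cite{Tu}. For $\Theta^h_{ij}$ this gives the two circles colored by $(\Lambda^i)^*=\Lambda^{n-i}$ and $(\Lambda^j)^*=\Lambda^{n-j}$, joined by the projector to $(\pi^h_{ij})^*=\pi^h_{n-i,n-j}$. Hence $(\Theta^h_{ij})^*=\Theta^h_{n-i,n-j}$, and the formula follows.
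\end{proof}

The graph $\Theta_{ij}^h$ has no self-crossings. By (d), its values in $\cC$ and in the $SU(n)$ category differ by a linking factor $\alpha^i\beta^j$, where $\alpha^{n\ell}=\beta^{n\ell}=1$ and $\alpha,\beta$ depend only on $\lambda,\mu$. Up to a scalar, this replaces $\xi$ by $\xi\alpha/\beta$ in \eqref{ham}. So it suffices to prove commutativity and cyclicity in $\cC$ under the assumption $\xi^\ell\neq1$.

\section{Transfer matrices}\label{tm}

\subsection{The $L$-operator}
For a morphism $F:X\otimes Y\to Y\otimes X$ define an operator $\langle F\rangle$ on $\Hom(\one,Y)$ by taking $\langle F\rangle v$ to be the partial trace of $F\circ(1_X\otimes v)$ over $X$. The trace has two evident properties. First, $\langle(F\otimes 1)(1\otimes G)\rangle=\langle F\rangle\langle G\rangle$. Second, if $F$ preserves a subobject $K\subset X$, then $\langle F\rangle$ is the sum of the traces of the morphisms induced on $K$ and on $X/K$.

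A \emph{chain} is a list of sites $(Y_1,\xi_1),\dots,(Y_p,\xi_p)$, where $Y_s$ is a simple object and $\xi_s\in\CC$. Put $Y=Y_1\otimes\dots\otimes Y_p$. Let $L(z):V\otimes Y\to Y\otimes V$ be the composition of the crossings
\[
z\,c_{V,Y_s}-\xi_s\,c_{Y_s,V}^{-1}.
\]
In the first term the auxiliary strand $V$ passes over $Y_s$, and in the second it passes under. We write $L(z_1,\dots,z_b)$ for the crossing of $b$ auxiliary strands, the $i$-th of which carries $z_i$. With $R(z,w)=z\sigma-w\sigma^{-1}$ we have
\begin{equation}\label{RLL}
(1\otimes R(z,w))\,L(z,w)=L(w,z)\,(R(z,w)\otimes1).
\end{equation}
It is enough to check this for one site. Write $OO,OU,UO,UU$ for the four ways in which two strands can pass over or under it. Then $\sigma$ commutes with $OO$ and $UU$, and
\begin{equation}\label{OU}
\sigma\cdot OU=UO\cdot\sigma .
\end{equation}
Together with $\sigma-\sigma^{-1}=q-q^{-1}$ this gives $R(z,w)(z\,OU+w\,UO)=(w\,OU+z\,UO)R(z,w)$, which proves \eqref{RLL}. For $Y=V$, \eqref{RLL} is the Yang--Baxter equation.

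The morphism $R(\ep z,z)$ is a multiple of the projector to $\Lambda^2$. Therefore $L(z,\ep z,\dots,\ep^{b-1}z)$ preserves every subobject $V^{\otimes(i-1)}\otimes\Lambda^2\otimes V^{\otimes(b-i-1)}$. For $b<\ell$ it then acts on their intersection $\Lambda^b$ and on the quotient $S^b$ by their sum. Denote the corresponding traces by $T_b(z)$ and $S_b(z)$. They are polynomials in $z$ of degree at most $bp$, and $T_0=S_0=1$.

\subsection{Functional relations}
Let $\tau$ be a variable with $\tau z=\ep z\tau$. Note that $\tau^\ell$ is central. Set
\[
D=\sum_{a=0}^n(-1)^aT_a(z)\tau^a,\qquad D'=\sum_{b=0}^kS_b(z)\tau^b .
\]

\begin{proposition}\label{func}
The operators $T_a(z)$ commute for all $a$ and $z$. If $Y_s=V_{\lambda^{(s)}}$, then
\begin{equation}\label{qdet}
T_n(z)=\prod_{s=1}^p\prod_{i=1}^n\bigl(\ep^{\,i-1-\lambda^{(s)}_i}z-\xi_s\bigr).
\end{equation}
The coefficients of $S_b(z)$ are polynomials in those of the $T_a(z)$, and
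\begin{equation}\label{trunc}
DD'=1+(-1)^nT_n(z)S_k(\ep^nz)\,\tau^\ell .
\end{equation}
\end{proposition}

\begin{proof}
Move the auxiliary strands with parameters $z,\dots,\ep^{a-1}z$ past those with parameters $w,\dots,\ep^{b-1}w$ by a product of $R$-matrices. This product is invertible for generic $z/w$. By \eqref{RLL} it intertwines the $L$-operators and maps $\Lambda^a\otimes\Lambda^b$ to $\Lambda^b\otimes\Lambda^a$. Taking traces gives commutativity.

Next we expand the crossing of $\Lambda^a$ with one site. By \eqref{OU}, a term placed between two antisymmetrizers depends only on the number $i$ of strands which pass under the site. Since $e_i(1,\ep,\dots,\ep^{a-1})=q^{i(1-a)}\qb ai$, the crossing equals
\begin{equation}\label{bubble}
\sum_{i=0}^a(q^{1-a}z)^{a-i}(-\xi_s)^i\,B^a_i .
\end{equation}
Here $B_i^a$ splits $\Lambda^a$ into $\Lambda^{a-i}\otimes\Lambda^i$, passes the first factor over the site and the second under it, and merges them again; the vertices are normalized as in \S\ref{conv}. As $\Lambda^n$ is invertible, $B^n_i$ is the undercrossing of $\Lambda^n$ multiplied by the value \eqref{hopf} of a loop $\Lambda^{n-i}$ around the site. Summation over $i$ gives \eqref{qdet}.

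Finally, let $0<b<\ell$ and consider the Koszul complex with terms $\Lambda^a\otimes S^{b-a}$. It is exact because the Hecke algebra is semisimple. Its terms are subquotients of $V^{\otimes b}$, and its differentials are induced by the identity of $V^{\otimes b}$. So they commute with $L(z,\dots,\ep^{b-1}z)$, and
\[
\sum_a(-1)^aT_a(z)S_{b-a}(\ep^az)=0 .
\]
This expresses $S_b$ recursively through the $T_a$. By (b), the terms with $a>n$ or $b-a>k$ vanish. Thus only the lowest and the highest term of $DD'$ survive.
\end{proof}

\subsection{The chain with three sites}

\begin{proposition}\label{same}
For the chain $(V_\lambda,\xi_1),(V_\kappa,0),(V_\mu,\xi_2)$ with $\xi_1\xi_2\neq0$, the coefficients of the $T_a(z)$ span the same space of operators on $N$ as the $H_{m,h}(\xi)$ with $\xi=\xi_1/\xi_2$.
\end{proposition}

\begin{proof}
The auxiliary loop runs along a great circle of the sphere around the vertex $v$. It passes over the leg $\kappa$, and by \eqref{bubble} it forms a bigon around each of the other two legs. Rotate the whole ribbon about its core by a quarter turn, so that the overpassing edges move to the front. The graph then lies on the sphere.

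Its front face contains no holes. It is a square with sides $\Lambda^a,\Lambda^{a-i},\Lambda^a,\Lambda^{a-j}$, and the remaining edges $\Lambda^i$ and $\Lambda^j$ go around the holes $\lambda$ and $\mu$. We orient the sphere so that they go counterclockwise; the other orientation only replaces $\xi$ by $\xi^{-1}$ in the $SU(n)$ category. Regard the square as an endomorphism $x_a^{ij}$ of $\Lambda^i\otimes(\Lambda^j)^*$. Then
\begin{equation}\label{Texp}
T_a(z)=\sum_{i,j\le a}(q^{1-a}z)^{3a-i-j}(-\xi_1)^i(-\xi_2)^j\,\Theta_{ij}(x^{ij}_a).
\end{equation}

The square factors through $(\Lambda^{a-i})^*\otimes\Lambda^{a-j}$. After reversing edges it becomes, up to sign, the ladder $E^{(n-a)}F^{(n-a)}$ on $\Lambda^i\otimes\Lambda^{n-j}$. Put $m=i+j$ and $p=(m-h)/2$. By (e), the summand $\pi^h_{ij}$ has weight $n-m$ in an $\mathfrak{sl}_2$-module of highest weight $n-h$. The ladder acts on it by
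\[
f_{a,m,h}=\qb{n-m+p}{n-a}\qb{n-a+p}{n-a}.
\]
This number is zero for $a<m-p$. It is positive for $a\geq m-p$, since then all entries are at most $n<\ell$. The upper half of the square is adjoint to the lower half, so $x_a^{ij}$ is a nonnegative operator and the sign is $+$.

The eigenvalue depends on $i,j$ only through $m$, and it vanishes if $a<\max(i,j)$. Hence the coefficient of $z^{3a-m}$ in \eqref{Texp} is a nonzero multiple of $\sum_hf_{a,m,h}H_{m,h}(\xi)$. Fix $m$, and let $p$ and $m-a$ both run over the integers between $\max(0,m-n)$ and $m/2$. The matrix $f_{a,m,h}$ is then triangular with nonzero diagonal entries, which proves the claim.
\end{proof}

In particular the operators \eqref{ham} commute.

\section{The deformed chain and its spectrum}\label{def}

\subsection{The algebra $B$}
Assume that $N\neq0$. Normalize the weights by $\kappa_n=\lambda_n=0$, and write $\mu=\mu'-(c,\dots,c)$ with $\mu'_n=0$. Then $\lambda,\kappa,\mu'$ are partitions with at most $k$ columns. With $r=|\kappa|$ we have
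\begin{equation}\label{size}
|\lambda|+|\mu'|+r=nc .
\end{equation}
We replace the site $V_\kappa$ by $r$ moving vector sites and consider the chain
\begin{equation}\label{chain}
(V_\lambda,\eta_1),\ (V,u_1),\dots,(V,u_r),\ (V_\mu,\ep^c\eta_2).
\end{equation}
Let $A_0=\CC[\eta_1^{\pm1},\eta_2^{\pm1},(\eta_1^\ell-\eta_2^\ell)^{-1}]$, let $\tilde A=A_0[u_1,\dots,u_r]$, and let $A\subset\tilde A$ be the subring of polynomials symmetric in $u$. The transfer matrices act on
\[
\cE=E\otimes\tilde A,\qquad E=\Hom(\one,V_\lambda\otimes V^{\otimes r}\otimes V_\mu).
\]
Let $B\subset\End_{\tilde A}(\cE)$ be the commutative algebra generated by $A$ and the coefficients of all $T_a(z)$. Put $Z=\operatorname{Spec}B$.

\begin{lemma}\label{generic}
The algebra $B$ contains an element with distinct eigenvalues on $E\otimes\Frac\tilde A$. The scheme $Z$ is reduced, and each of its components has dimension $r+2$ and dominates $\operatorname{Spec}A$.
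\end{lemma}

\begin{proof}
Take $\eta_1=1$, $u_j=x^{2j}$, $\eta_2=x^{2r+2}$ and $z=x^{2j+1}$, and let $x\to\infty$. After rescaling, $T_a(z)$ tends to a loop $\Lambda^a$ which passes over the first $j+1$ sites and under the others. This is the loop around $V_\lambda\otimes V^{\otimes j}$.

By (a), $E$ has a basis indexed by sequences of intermediate weights. By (c), the limiting operators for all $a$ and $j$ separate these basis vectors. So for large $x$ some linear combination of the coefficients of the $T_a$ has distinct eigenvalues. The same combination has distinct eigenvalues for generic parameters.

It follows that all elements of $B$ are diagonalizable over the algebraic closure of $\Frac \tilde A$, so $B$ is reduced. The other statements hold because $B$ is finite and torsion free over $A$.
\end{proof}

Decompose $V^{\otimes r}$ into simple objects:
\begin{equation}\label{dec}
E=\bigoplus_{\nu}\Hom(V_\nu,V^{\otimes r})\otimes N_\nu,\qquad N_\nu=\Hom(\one,V_\lambda\otimes V_\nu\otimes V_\mu).
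\end{equation}
The summand with $\nu=\kappa$ is nonzero, and $N_\kappa=N$. At $u=0$ the auxiliary strands pass over all vector sites. Then $T_a(z)$ preserves \eqref{dec} and acts on $N_\nu$, up to a monomial in $z$, as the transfer matrix of the chain with three sites.

Fix values of $\eta_1,\eta_2$ and a joint eigenvalue of the transfer matrices on $N$. These data define a point $\chi\in Z$ over $u=0$. We call a point of $Z$ \emph{generic} if the numbers $\eta_1^\ell,\eta_2^\ell,u_1^\ell,\dots,u_r^\ell$ are nonzero and distinct. Generic points are dense. The aim of this section is to prove that $Z$ is smooth at $\chi$.

\subsection{The difference operator}
At a point of $Z$ the $T_a(z)$ become scalar polynomials. Put
\[
P(z)=(z-\eta_1)(z-\eta_2)\prod_{j=1}^r(z-u_j),\qquad \gamma=q^{n-1}\ep^{-c}.
\]
The substitution $\tau\mapsto\gamma P(z)^{-1}\tau$ is an automorphism of $\CC(z)[\tau]$. It takes $D$ and $D'$ to operators $\cD$ and $\cD'$, where
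\[
\cD=\sum_{a=0}^n(-1)^a\tilde T_a(z)\tau^a,\qquad \tilde T_a(z)=\frac{\gamma^aT_a(z)}{P(z)P(\ep z)\cdots P(\ep^{a-1}z)} .
\]
The limits of $\cD$ follow from \eqref{hopf}. As $z\to\infty$ the loop passes over all sites. As $z\to0$ it passes under all sites at a generic point, and at $\chi$ it passes over $V_\kappa$ and under the other two sites. We obtain
\begin{equation}\label{ind}
\cD|_{z=\infty}=\prod_{i=0}^{n-1}(1-\ep^{-c-i}\tau),\qquad
\cD|_{z=0}=\begin{cases}\prod_{i=0}^{n-1}(1-\ep^{-i}\tau)&\text{at a generic point},\\[2pt] \prod_{i=1}^n(1-\ep^{-\hat\kappa_i}\tau)&\text{at }\chi .\end{cases}
\end{equation}

Now let $\tau$ act on $\CC(z)$ by $y(z)\mapsto y(\ep z)$. This action is linear over $\CC(s)$, where $s=z^\ell$, and $\CC(z)$ has dimension $\ell$ over $\CC(s)$. Functions $y_1,\dots,y_b$ are independent over $\CC(s)$ if and only if their Casoratian $\det(y_i(\ep^{j-1}z))$ is nonzero. Hence the kernel of a nonzero operator of order $b$ has dimension at most $b$.

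\begin{lemma}\label{kernel}
At a generic point of $Z$ the kernel of $\cD$ has dimension $n$.
\end{lemma}

\begin{proof}
Write \eqref{trunc} as $DD'=1-f\tau^\ell$. Then $f$ is a polynomial in $z$ of degree at most $\ell(r+2)$. Since $D'\equiv D^{-1}$ modulo $\tau^\ell$, we also have $D'D=1-g\tau^\ell$ for some $g$. Computing $DD'D$ in two ways gives $Dg=fD$. As $T_0=1$ and $T_1\neq0$, this forces $g=f$ and $f(\ep z)=f(z)$.

So $f$ is a polynomial in $s$ of degree at most $r+2$. It is divisible by $T_n$, and by \eqref{qdet} it vanishes at the $r+2$ distinct points $s=\eta_1^\ell,\eta_2^\ell,u_j^\ell$. Therefore $f$ is proportional to $\prod_{j=0}^{\ell-1}P(\ep^jz)$, and $\cD'\cD=1-f_0\tau^\ell$ with a constant $f_0$. Letting $z\to\infty$, we see from \eqref{ind} that $1-f_0\tau^\ell$ vanishes at an $\ell$-th root of unity. Thus $f_0=1$, and $\cD'\cD=0$ on $\CC(z)$. Since $\dim\ker\cD'\leq k$, we get $\dim\ker\cD\geq \ell-k=n$.
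\end{proof}

\subsection{The bundle of solutions}
Put $d=c+n-1$. Let $\cV$ be the direct image of $\cO(d\cdot\infty)$ under the map $z\mapsto s$ of $\PP^1$. It has rank $\ell$ and degree $d+1-\ell=c-k$. Its sections over the affine line form $\CC[z]$, and its sections near $s=\infty$ are the functions of degree at most $d$ in $z$.

For $\eta\neq0$ the fiber of $\cV$ at $s=\eta^\ell$ is the space of functions on the \emph{string} $\eta\ep,\eta\ep^2,\dots,\eta\ep^\ell$. It carries a complete flag, whose $p$-th member consists of the functions vanishing at the first $p$ points. For a partition $\nu$ with at most $n$ rows and $k$ columns, let $\Omega_\nu(\eta)$ be the set of $n$-dimensional subspaces whose restriction to the first $p$ points has rank $\#\{i:\hat\nu_i<p\}$ for every $p$. This is a Schubert cell of codimension $|\nu|$.

Attach to the sites of \eqref{chain} the pairs $(\nu,\eta)=(\lambda,\eta_1),\ (\square,u_j),\ (\mu',\eta_2)$, and set
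\[
W(z)=\prod_{(\nu,\eta)}\ \prod_{(i,j)\in\nu}(z-\eta\ep^{\,j-i+1}).
\]
By \eqref{size} this polynomial has degree $nc$. By \eqref{qdet} each site contributes to $T_n$ the zeros $\eta\ep^{\nu_i+1-i}$, and $\tilde T_n(z)$ is a constant multiple of $W(z)/W(\ep z)$.

\begin{lemma}\label{bundle}
Consider either a generic point of $Z$ or the point $\chi$, and assume that $\dim\ker\cD=n$. Let $U\subset\cV$ be the subbundle of solutions of $\cD$. Then:
\begin{enumerate}
\item the fibers of $U$ at $\eta_1^\ell$ and $\eta_2^\ell$ lie in $\Omega_\lambda(\eta_1)$ and $\Omega_{\mu'}(\eta_2)$;
\item the Casoratian $C(z)$ of a $\CC[s]$-basis of $U$ is proportional to $z^{n(n-1)/2}W(z)$;
\item $\deg U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n$ be such a basis. Take a site $(\nu,\eta)$ with $\eta\neq0$. No other site lies on its string. Let $O$ be the local ring at $z=\eta$, with uniformizer $x$. The vectors $\phi_j=(y_i(\ep^jz))_i\in O^n$ are $\ell$-periodic in $j$, and they generate $O^n$ because $U$ is a subbundle.

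Define $G_j$ for all integers $j$ by $G_1=1$ and $G_{j+1}=\gamma^{-1}P(\ep^jz)G_j$, and put $\psi_j=\phi_j/G_j$. Then $G_1,\dots,G_\ell$ are units, and $\psi_{j-\ell}$ is a unit multiple of $x\psi_j$. The equation $\cD y=0$ becomes
\begin{equation}\label{rec}
\sum_{a=0}^n(-1)^aT_a(\ep^jz)\,\psi_{j+a}=0 .
\end{equation}
Let $\Gamma_p=\sum_{j\leq p}O\psi_j$, so that $\Gamma_\ell=O^n$ and $\Gamma_0=xO^n$. The coefficients in \eqref{rec} are regular and $T_0=1$. Hence $\psi_{p-n+1},\dots,\psi_p$ is a basis of $\Gamma_p$, and the length of $\Gamma_p/\Gamma_{p-1}$ is the order of $T_n(\ep^{p-n}z)$ at $\eta$. For $1\leq p\leq\ell$ this order is $1$ if $p=\hat\nu_i+1$ for some $i$, and $0$ otherwise. On the other hand, $\dim\Gamma_p/\Gamma_0$ is the rank of the restriction of the fiber of $U$ to the first $p$ points. This proves (1).

Since $\phi_{k+1},\dots,\phi_\ell$ is a basis of $O^n$, we have $C(\eta\ep^{k+1})\neq0$. Also $W(\eta\ep^{k+1})\neq0$, because $j-i+1$ lies between $2-n$ and $k$. On a string without sites the same argument applies with all $G_j$ units, and shows that $C$ has no zeros there. The equation $\cD y=0$ gives $C(z)=\tilde T_n(z)C(\ep z)$, so the order of $C/W$ is constant along every string. Therefore $C/W$ is a monomial.

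Near $s=0$ the bundle $U$ has a basis whose orders in $z$ are distinct and lie in $[0,\ell)$. For each such order $e$, the number $\ep^e$ is a root of $\cD|_{z=0}$. By \eqref{ind} the orders are $0,\dots,n-1$ at a generic point and $\hat\kappa_1,\dots,\hat\kappa_n$ at $\chi$. By the Vandermonde formula, the order of $C$ at $0$ is their sum. At $\chi$ this sum is $r+n(n-1)/2$, while $W$ has a zero of order $r$. This proves (2) in both cases.

In the same way, near $s=\infty$ there is a basis of $U$ with distinct degrees in $(d-\ell,d]$, and by \eqref{ind} these degrees are $c,\dots,c+n-1$. Hence $\deg C=nc+n(n-1)/2-\ell\deg U$. Comparison with (2) gives (3).
\end{proof}

\subsection{Smoothness}
Let $\cP\subset\mathcal{E}nd(\cV)$ be the sheaf of endomorphisms which preserve the flags at $\eta_1^\ell$ and $\eta_2^\ell$.

\begin{lemma}\label{rigid}
$H^1(\PP^1,\cP)=0$.
\end{lemma}

\begin{proof}
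For $0\leq j<\ell$ write $d-j=\ell d_j+p_j$ with $0\leq p_j<\ell$. The polynomial
\[
b_j=\prod_{i=1}^j(z-\eta_1\ep^i)\prod_{i=1}^{p_j}(z-\eta_2\ep^i)
\]
has degree $d-\ell d_j$, so it defines a map $\cO(d_j)\to\cV$. At each of the two points the $b_j$ form a basis adapted to the flag, ordered by $j$ at the first point and by $p_j$ at the second. Since $\sum d_j=d+1-\ell=\deg\cV$, we get $\cV=\bigoplus\cO(d_j)$.

Thus $\cP$ is a sum of line bundles indexed by pairs $(a,b)$, of degrees
\[
d_b-d_a-[b<a]-[p_b<p_a],
\]
where a bracket is $1$ if the inequality holds and $0$ otherwise. This degree equals $\lfloor\frac{b-a}{\ell}\rfloor+\lfloor\frac{a-b}{\ell}\rfloor\geq-1$.
\end{proof}

\begin{proposition}\label{smooth}
The scheme $Z$ is smooth at $\chi$.
\end{proposition}

\begin{proof}
We first show that the bundles $U$ form a family near $\chi$. Let $Q$ be the Quot scheme of subsheaves of $\cV$ of rank $n$ and degree $0$. The operator $P(z)\cdots P(\ep^{n-1}z)\cD$ is a $\CC[s]$-linear operator on $\CC[z]$ with coefficients in $B$. Let $\tilde Z\subset Z\times Q$ be the closed subscheme where it annihilates the subsheaf.

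The projection $\tilde Z\to Z$ is proper. By Lemmas \ref{kernel} and \ref{bundle} its image contains all generic points, so it is surjective. In particular $\dim\ker\cD=n$ at $\chi$, and Lemma \ref{bundle} applies there too. Let $U$ be the bundle of solutions at $\chi$. The fiber of $\tilde Z$ over $\chi$ parametrizes subsheaves of $U$ with the same rank and degree as $U$, so it is one reduced point. Hence $\tilde Z\to Z$ is a closed embedding over a neighborhood of $\chi$. It is surjective and $Z$ is reduced, so it is an isomorphism there.

We have obtained a family of subbundles of $\cV$ over a neighborhood of $\chi$. Statements (1) and (2) of Lemma \ref{bundle} hold at $\chi$ and on a dense set. Since $Z$ is reduced and a Schubert cell is open in its closure, they hold for this family after shrinking the neighborhood.

Now consider tangent vectors to $Z$ at $\chi$ along which $\eta_1$ and $\eta_2$ are constant. Such a vector gives a deformation of $U$, that is, an element of $\Hom(U,\cV/U)$. If this element is zero, then $W$, and hence $P$, is constant along the vector by (2). So are the $\tilde T_a$, which are ratios of minors of the matrix $(y_i(\ep^jz))$, $0\le j\le n$. Then all generators of $B$ are constant and the vector is zero.

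By (1), the deformation is a section of the subsheaf $\cK\subset\mathcal Hom(U,\cV/U)$ of maps whose values at the two marked points are tangent to the Schubert cells. The cells are orbits of the stabilizers of the flags, so the natural map $\cP\to\cK$ is surjective. Lemma \ref{rigid} gives $H^1(\cK)=0$. By the Riemann--Roch formula and \eqref{size},
\[
\dim H^0(\cK)=nk+n(c-k)-|\lambda|-|\mu'|=r .
\]
Thus $\dim T_\chi Z\leq r+2$. By Lemma \ref{generic} this is the dimension of $Z$ at $\chi$.
\end{proof}

\section{Completeness}\label{compl}

\subsection{The symmetrized module}
Let $s_i$ be the transposition of $u_i$ and $u_{i+1}$, and let $R_i$ be the $R$-matrix acting on the corresponding two factors $V$. On $E\otimes\Frac\tilde A$ define
\[
(\hat s_iv)(u)=\frac{R_i(u_{i+1},u_i)}{qu_{i+1}-q^{-1}u_i}\,v(s_iu).
\]
We have $R(z,w)R(w,z)=(qz-q^{-1}w)(qw-q^{-1}z)$. Together with the Yang--Baxter equation, this shows that the $\hat s_i$ define a semilinear action of the symmetric group, which commutes with $B$. Let $\cM\subset\cE$ be the $B$-submodule of invariant elements, and let $\fm\subset B$ be the maximal ideal of $\chi$.

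\begin{proposition}\label{line}
The localization $\cM_\fm$ is a free $B_\fm$-module of rank one.
\end{proposition}

\begin{proof}
By Galois descent, $\cM\otimes_A\Frac A$ is a form of $E\otimes\Frac\tilde A$ over $\Frac A$. By Lemma \ref{generic}, $B$ acts on it faithfully and contains an element with distinct eigenvalues. So this space is free of rank one over $B\otimes_A\Frac A$, and $\cM_\fm$ has rank one.

The module $\cE$ is free over $A$, so $\cE_\fm$ has depth $r+2$. By Proposition \ref{smooth}, $B_\fm$ is regular of dimension $r+2$. The Auslander--Buchsbaum formula shows that $\cE_\fm$ is free over $B_\fm$.

Finally, $\cM$ is the kernel of the $B$-linear map from $\cE$ to a sum of copies of $\cE$ with components $(qu_{i+1}-q^{-1}u_i)(1-\hat s_i)$. Hence $\cM_\fm$ is reflexive. A reflexive module of rank one over a regular local ring is free.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
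Let $\xi^\ell\neq1$, and choose the values of $\eta_1,\eta_2$ so that $\xi=\eta_1/(\ep^c\eta_2)$. The operators $\hat s_i$ are homogeneous in $u$ and act only on the first factors in \eqref{dec}. Therefore, as a space graded by the degree in $u$,
\[
\cM=\bigoplus_\nu M_\nu\otimes N_\nu\otimes A_0,
\]
where $M_\nu$ is the space of invariants in $\Hom(V_\nu,V^{\otimes r})\otimes\CC[u]$. By Galois descent $M_\kappa\neq0$. Let $j$ be its lowest degree, and $M_{\kappa,j}$ the corresponding component.

Specialize $\eta_1,\eta_2$ to the chosen values and divide $\cM$ by its part of degree greater than $j$. The elements of $B$ are polynomial in $u$, so the result is a finite dimensional quotient $B$-module $\bar\cM$, filtered by degree. On the graded pieces $B$ acts through its specialization at $u=0$, that is, through the three-site chains on the spaces $N_\nu$.

The coefficient of $z^{ar}$ in $T_a(z)$ acts on $N_\nu$ by the scalar \eqref{hopf} for $\nu$, times a nonzero factor independent of $\nu$. All $\nu$ in \eqref{dec} have $|\nu|=r$, so by (c) the eigenvalue $\chi$ does not occur in $N_\nu$ for $\nu\neq\kappa$. Thus only one graded piece survives localization:
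\[
\bar\cM_\fm=M_{\kappa,j}\otimes N_\fm .
\]
By Proposition \ref{line} this module is cyclic, hence so is its quotient $N_\fm$. This holds for every joint eigenvalue $\chi$ on $N$. A finite dimensional module over a commutative algebra is cyclic if all of its localizations are. So $N$ is cyclic over the algebra of transfer matrices, which by Proposition \ref{same} is generated by the $H_{m,h}(\xi)$.

Return to the $SU(n)$ category, as explained after Lemma \ref{adj}. If $|\xi|=1$, that lemma shows that our commutative algebra is closed under taking adjoints. Its elements are then normal and simultaneously diagonalizable. A diagonalizable family with a cyclic vector has simple joint spectrum. \qed

\subsection{Proof of Theorem \ref{surf}}
By the gluing axiom \cite{Tu}\cite{BK}, the state space of $\Sigma$ is an orthogonal sum over the colorings of the cutting curves. Each summand is the tensor product of the spaces $N$ of the pairs of pants. A graph drawn in one pair of pants preserves every summand and acts only on the corresponding factor. The Wilson loops on the cutting curves are scalar on each summand. They distinguish the summands, because the $\Lambda^a$ generate the fusion ring and the $S$-matrix is invertible. On each summand the spectrum is simple by Theorem \ref{main}. \qed

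\section{Examples and open problems}\label{concl}

\subsection{The periodic chain}
Take a torus with $p$ holes colored by $\mu_1,\dots,\mu_p$, and cut it along $p$ parallel curves which separate the holes. The loops along these curves are the Hamiltonians of the relativistic periodic chain \cite{AR}. Their joint eigenspaces are
\[
\bigotimes_{i=1}^p\Hom(V_{\lambda_i},V_{\lambda_{i-1}}\otimes V_{\mu_i}),\qquad \lambda_0=\lambda_p .
\]
These are the level $k$ versions of the spaces in \cite[\S1.5]{R}. By Theorem \ref{surf}, adding the operators \eqref{ham} at each spin makes the spectrum simple, for arbitrary spins $\mu_i$.

\subsection{The group $SU(3)$}
Here $\Theta=\Theta^1_{21}$ is the theta graph whose three edges are colored by the same three dimensional representation and run from one vertex to the other. The sum $\sum_h\Theta^h_{ij}$ is a product of boundary loops, and $\Theta_{11}^0,\Theta^0_{22}$ are multiples of boundary loops. So the algebra of Hamiltonians is generated over the boundary loops by $H_{3,1}$. Theorem \ref{main} then says that the single self-adjoint operator
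\[
\xi^{1/2}\,\Theta+\xi^{-1/2}\,\Theta^*,\qquad |\xi|=1,\quad \xi^{3(k+3)}\neq1,
\]
has distinct eigenvalues on every fusion multiplicity space of level $k$.

\subsection{Open problems}
Lemma \ref{bundle} attaches to every basis vector a subbundle of $\cV$ satisfying Schubert conditions at three points, and this subbundle determines the eigenvalue. We expect that all solutions of this Schubert problem arise in this way. That would be a bijective form of Witten's relation between the Verlinde algebra and the quantum cohomology of the Grassmannian \cite{Wi}. We have not proved it here.

Our argument uses the Hecke relation and covers only $SU(n)$. Other groups remain open, as do the open chains of \cite{R} whose boundary conditions come from an outer involution.

\end{document}
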